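# The jet/fireball edge and its interior can be calculated exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound from a quenched jet fills a region bounded by the jet/fireball edge. The three-dimensional field in this region has so far been estimated or computed numerically. We obtain it in position space, in linearized ideal hydrodynamics, for any deposition of energy and momentum. For Bjorken flow with any constant sound speed, the propagator has a closed form. For Gubser flow, which includes radial expansion, it is a closed form plus an explicit series with factorial convergence. At the rim of a realistic fireball the series is below 1.1% in integrated norm. For Bjorken flow we also prove that the edge of a point deposit lies outside the proposed ellipse and that deposited energy *cools* the matter behind it, and we find the strength of a jet's edge.

## I. INTRODUCTION OF THE PROBLEM

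Jets crossing the fireball at the LHC can lose a large part of their energy [1]. Once thermalized, that energy drives sound waves [2]. Shuryak [3] observed that the sound front cuts the rim of the fireball along a closed curve, the jet/fireball edge. He approximated this curve by an ellipse. He estimated the contrast across it by heating the inside uniformly, by about 2.7% for a 100 GeV deposit.

Later work used sound rays [4] or harmonic sums. Perturbations of Gubser flow separate in all variables, and the ideal boost-invariant modes are Legendre functions [6,7]. Shuryak and Staig [5] integrated the rapidity-dependent modes numerically and summed 20 values of each wave number. Yan, Jeon and Gale [8] treated boost-invariant jets mode by mode. The most recent linearized description of wakes uses numerical templates for Bjorken flow, with radial flow added by boosts [9]. Analytic results exist for late times [10], for the transversely integrated Bjorken problem [11], and for individual modes of Bjorken and Hubble flow [12]. We know of no position-space solution with both transverse and rapidity dependence for Bjorken or Gubser flow.

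Here we give that solution. It rests on two observations:

(i) For both flows, one integral over an auxiliary variable σ separates the rapidity wave number from the transverse one.

(ii) For Gubser flow, the remaining transverse factor describes a ring on a sphere, dressed by a random walk of very small weight.

We work with an ideal fluid at zero baryon density, to first order in the source. The sound speed is $c$, and $\alpha=(1-c^2)/2$. Primes refer to the source, which is placed at $\eta=0$. The two backgrounds are as follows.

*Bjorken flow.* Here $0<c<1$ is any constant, $T\propto\tau^{-c^2}$ and $s\propto1/\tau$. We set
$$t=\tau,\quad L=\ln(\tau/\tau'),\quad dV=d^2x_\perp d\eta,\quad \Delta=\nabla_\perp^2+\tau^{-2}\partial_\eta^2 .$$

*Gubser flow* [6]. Here $c^2=\alpha=1/3$. The fluid is at rest in the metric $ds^2/\tau^2=d\rho^2-C^2d\Omega^2-d\eta^2$, where $C=\cosh\rho$ and $\vartheta$ is the polar angle on the sphere:
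$$\sinh\rho=\frac{q^2\tau^2-q^2r^2-1}{2q\tau},\qquad \tan\vartheta=\frac{2qr}{1+q^2\tau^2-q^2r^2}.$$
Temperatures and local energies are rescaled by $\tau$, and the entropy density by $\tau^3$. Then $T\propto C^{-2/3}$ and $s\propto C^{-2}$, while $\delta T/T$ and local velocities are unchanged. We set
$$t=\rho,\quad L=\rho-\rho',\quad dV=d\Omega\, d\eta,\quad \Delta=C^{-2}\Delta_{S^2}+\partial_\eta^2 .$$

In both flows the entropy $\mathcal S$ per unit $dV$ is constant. Section II shows that every perturbation follows from the retarded solution of
$$\frac{T}{c^2}\,\partial_t\Big(\frac{\partial_tG}{T}\Big)-\Delta G=\delta(t-t')\,\delta(x,x'),\tag{1.1}$$
where $\delta(x,x')$ is normalized with $dV$. Define the positive kernel
$$K(\sigma,\eta)=\frac1{2c}\Big[\delta\big(\sigma-|\eta|/c\big)+\frac{\alpha\sigma I_1(\alpha w)}{w}\,\Theta\big(\sigma-|\eta|/c\big)\Big],\qquad w=\sqrt{\sigma^2-\eta^2/c^2}.\tag{1.2}$$
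Its first term describes the edge and its second the interior.

**Theorem 1 (Bjorken flow).** Let $b$ be the transverse distance from the source. Then $G=0$ for $b>c(\tau-\tau')$, and otherwise
$$G=\Big(\frac{\tau}{\tau'}\Big)^{\alpha}\frac{K(\sigma,\eta)}{2\pi\tau\sinh\sigma},\qquad \cosh\sigma=\frac{\tau^2+\tau'^2-b^2/c^2}{2\tau\tau'}.\tag{1.3}$$

**Theorem 2 (Gubser flow).** Let $\theta$ be the angle from the source on the sphere, and put
$$\gamma_0=\arctan\sinh\rho-\arctan\sinh\rho',\qquad \cosh\sigma=CC'\cos(\theta/c)-\sinh\rho\sinh\rho'.$$
Then $G=\sum_{n\ge0}(-1)^nG_n$. The $G_n$ are the positive measures (3.9), supported in $\theta\le c\gamma_0$, $|\eta|\le c\sigma$. The first is
$$G_0=C^{2/3}C'^{4/3}\sqrt{\frac{c\,\sin(\theta/c)}{\sin\theta}}\;\frac{K(\sigma,\eta)}{2\pi\sinh\sigma}.\tag{1.4}$$
The others are integrable functions, so the δ-function in (1.4) is the exact one. They obey
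$$\int G_n\,dV\le\frac{\epsilon^n}{n!}\int G_0\,dV,\qquad \epsilon=\frac{\beta_0^3\,Q(\beta_0)}{16\sin\beta_0},\qquad\beta_0=c\gamma_0,\tag{1.5}$$
where
$$Q(\beta)=\frac{3}{4\sin^2(\sqrt3\beta)}-\frac1{4\sin^2\beta}-\frac16 .\tag{1.6}$$

The relative $L^1$ error of (1.4) is thus at most $e^\epsilon-1$. Wherever $\tau^2\le r^2+q^{-2}$ we have $\rho\le0$, so $\gamma_0<\pi/2$ for *every* source. There $\epsilon<0.0107$, and the error is below 1.1%. This region contains the rim used in [5], where $1/q=4.3$ fm, $\tau=9.55$ fm and $r=9.1$ fm.

## II. FURTHER DETAILS OF THE SOURCE

The equations $\nabla_\mu T^{\mu\nu}=J^\nu$ are equivalent to
$$T\nabla_\mu(su^\mu)=u\cdot J,\qquad su^\mu\big[\partial_\mu(Tu_\nu)-\partial_\nu(Tu_\mu)\big]=J_\nu-u_\nu\,u\cdot J .$$
Let $v_i$ and $f_i$ be the velocity perturbation and the spatial part of $J$, with indices lowered by the positive spatial metric. Since $\delta s/s=\delta T/(c^2T)$, linearization gives
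$$\partial_t\frac{\delta T}{c^2T}+\operatorname{div}v=\frac{J^t}{Ts},\qquad \partial_t(Tv_i)+\partial_i\delta T=\frac{f_i}{s}.\tag{2.1}$$

We introduce the usual velocity potential [13], but retain the vorticity. With $\Phi=\int^t\delta T\,dt$ and $\xi_i=\int^t (f_i/s)\,dt$, Eqs. (2.1) become
$$\delta T=\partial_t\Phi,\qquad Tv_i=\xi_i-\partial_i\Phi,\qquad \frac{T}{c^2}\partial_t\Big(\frac{\partial_t\Phi}{T}\Big)-\Delta\Phi=\frac{J^t}{s}-\operatorname{div}\xi .\tag{2.2}$$
The field $\xi$ is the diffusion wake, which is frozen into an ideal fluid. It is known once $J$ is given, so $G$ solves the whole problem. A point deposit of energy $E$, for example, gives $\delta T=(E/\mathcal S)\,\partial_tG$.

Now take a light-like jet on a path $X(t)$ at $\eta=0$. It loses energy, and an equal forward momentum, at a rate $\dot E(t)$ of bounded variation. Let $a$ be the transverse scale factor, which is 1 for Bjorken flow and $C$ for Gubser flow. Then
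$$\operatorname{div}\xi=-\frac1{\mathcal S\,a(t)^2}\int^t dt''\,(a^2\dot E)(t'')\,\frac{d}{dt''}\delta\big(x,X(t'')\big).$$
Integrating by parts and using (1.1), we obtain the complete field of the jet:
$$\Phi=\frac1{\mathcal S}\int dt'\Big[2\dot E(t')\,G\big(t,x;t',X(t')\big)-\frac1{a(t')^{2}}\int_{t''\le t'}d(a^2\dot E)(t'')\;G\big(t,x;t',X(t'')\big)\Big].\tag{2.3}$$

## III. THE WAVE IN THE EXPANDING FLOW

We expand in $e^{i\kappa\eta}$ and in transverse harmonics, labelled by $k$ on the plane and by $l$ on the sphere. For Bjorken flow put $\zeta=\ln\tau$ and $G=c^2\tau'(\tau/\tau')^\alpha g$. For Gubser flow put $\zeta=\rho$ and $G=c^2(C'/C)^{1/3}g$. In both cases (1.1) becomes
$$g_{\zeta\zeta}+\big[m^2+\Pi(\zeta)\big]g=0,\qquad g(\zeta')=0,\quad g_\zeta(\zeta')=1,\qquad m^2=c^2\kappa^2-\alpha^2 .\tag{3.1}$$
The two potentials are
$$\Pi=c^2k^2e^{2\zeta},\qquad\qquad \Pi=\frac{\nu(\nu+1)}{\cosh^2\zeta}\quad\text{with}\quad\nu(\nu+1)=\frac{l(l+1)}3-\frac29 .$$

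The first step is Riemann's method. The two Riemann functions needed are classical [14], and we verify them below.

**Lemma.** Let $\mathcal R(\zeta,\sigma)$ be smooth and even in $\sigma$. Suppose that $\mathcal R_{\zeta\zeta}-\mathcal R_{\sigma\sigma}+\Pi\mathcal R=0$ and that $\mathcal R=1$ on the line $\sigma=L=\zeta-\zeta'$. Then (3.1) is solved by
$$g=\int_0^L\mathcal R\,\cos(m\sigma)\,d\sigma .\tag{3.2}$$

*Proof.* The initial conditions hold by inspection. Differentiate twice in $\zeta$, and integrate $\mathcal R_{\sigma\sigma}$ twice by parts. This gives
$$g_{\zeta\zeta}+(m^2+\Pi)g=(\mathcal R_\zeta+\mathcal R_\sigma)\big|_{\sigma=L}\cos mL .$$
The right side vanishes because $\mathcal R$ is constant along that line. ∎

Only the cosine in (3.2) depends on $\kappa$. The function $\sin(m\sigma)/m$ is the Fourier transform of the telegraph kernel $I_0(\alpha w)\,\Theta(\sigma-|\eta|/c)/2c$. Differentiation in $\sigma$ gives
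$$\cos(m\sigma)=\int d\eta\,e^{-i\kappa\eta}K(\sigma,\eta).\tag{3.3}$$

*Proof of Theorem 1.* The function $z=\tau^2+\tau'^2-2\tau\tau'\cosh\sigma$ vanishes at $\sigma=L$ and satisfies
$$z_{\zeta\zeta}-z_{\sigma\sigma}=4\tau^2,\qquad z_\zeta^2-z_\sigma^2=4\tau^2z .$$
By Bessel's equation, $\mathcal R=J_0(ck\sqrt z)$ meets the conditions of the Lemma. It is the transverse Fourier transform of $\delta(b^2-c^2z)/\pi$. Hence
$$g=\frac1\pi\int_0^Ld\sigma\,K(\sigma,\eta)\,\delta(b^2-c^2z)=\frac{K(\sigma,\eta)}{2\pi c^2\tau\tau'\sinh\sigma},$$
which is (1.3). ∎

*Proof of Theorem 2.* Define $\gamma$ by
$$z=\cos\gamma=\frac{\cosh\sigma+\sinh\zeta\sinh\zeta'}{\cosh\zeta\cosh\zeta'} .\tag{3.4}$$
As $\sigma$ grows from 0 to $L$, $\gamma$ decreases from $\gamma_0<\pi$ to 0. Direct differentiation gives
$$z_{\zeta\zeta}-z_{\sigma\sigma}=-\frac{2z}{\cosh^2\zeta},\qquad z_\zeta^2-z_\sigma^2=\frac{1-z^2}{\cosh^2\zeta}.$$
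By Legendre's equation, $\mathcal R=P_\nu(\cos\gamma)$ meets the conditions of the Lemma.

It remains to sum over $l$. The degree $\nu$ is not an integer, so we compare $P_\nu$ with $P_l$ through a Volterra equation, as in the Liouville–Steklov and transmutation methods [15]. Write
$$P_\nu(\cos\gamma)=h(\gamma)\,W_l(c\gamma),\qquad h(\gamma)=\sqrt{\frac{\sin c\gamma}{c\sin\gamma}} .$$
The function $Y=\sqrt{\sin\gamma}\,P_\nu(\cos\gamma)$ obeys
$$Y''+\Big[(\nu+\tfrac12)^2+\frac1{4\sin^2\gamma}\Big]Y=0,\qquad(\nu+\tfrac12)^2=\tfrac13(l+\tfrac12)^2-\tfrac1{18}.$$
In the variable $\beta=c\gamma$ this becomes
$$W_l''+\cot\beta\,W_l'+\big[l(l+1)+Q(\beta)\big]W_l=0,\qquad W_l(0)=1,\tag{3.5}$$
with the $l$-independent function $Q$ of (1.6).

Recall that $1/\sin^2x=x^{-2}+\frac13+\sum_{j\ge1}a_jx^{2j}$, with all $a_j>0$ and $a_1=1/15$. In $Q$ the pole and the constant both cancel, leaving
$$Q=\frac14\sum_{j\ge1}(3^{j+1}-1)\,a_j\beta^{2j}=\frac{2}{15}\beta^2+\dots\tag{3.6}$$
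So $Q\ge0$, and $Q/\beta^2$ increases on $0<\beta<c\pi$. The cancellation of the constant is the reason the corrections are so small.

Variation of constants turns (3.5) into
$$W_l(\beta)=P_l(\cos\beta)-\int_0^\beta d\beta'\,\sin\beta'\,Q(\beta')\,\Gamma_l(\beta,\beta')\,W_l(\beta').\tag{3.7}$$
Here $\Gamma_l$ solves (3.5) with $Q=0$, and has $\Gamma_l=0$ and $\sin\beta\,\partial_\beta\Gamma_l=1$ at $\beta=\beta'$. In the variable $\zeta=\ln\tan(\beta/2)$ this is again (3.1), now with $m=0$ and $\nu=l$. The Lemma therefore applies a second time:
$$\Gamma_l(\beta,\beta')=\int_0^{\Lambda}P_l(\cos\chi)\,d\sigma,\qquad \Lambda=\ln\frac{\tan(\beta/2)}{\tan(\beta'/2)} .$$
The angle $\chi(\sigma)$ is given by (3.4) in these variables. It decreases strictly from $\beta-\beta'$ to 0.

Let $\mu_0^\beta$ be the uniform probability measure on the circle of radius $\beta$ around the source. Its Legendre moments are $P_l(\cos\beta)$. Thus the $\Gamma_l$ are the moments of the positive measure
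$$\lambda^{\beta\beta'}=\int_0^\Lambda\mu_0^{\chi(\sigma)}d\sigma .$$
This measure has a density, has mass $\Lambda$, and is supported in the cap of radius $\beta-\beta'$.

By the addition theorem, multiplying moments corresponds to convolving measures on the sphere. Under convolution, masses multiply and the radii of the supports at most add. The $n$-th iterate of (3.7) is therefore $(-1)^n$ times the moment of
$$\mu_n^\beta=\int_0^\beta d\beta'\,\sin\beta'\,Q(\beta')\;\lambda^{\beta\beta'}*\mu_{n-1}^{\beta'} .\tag{3.8}$$
Each $\mu_n^\beta$ is positive and is supported in the cap of radius $\beta$. For $n\ge1$ it has a density.

The mass $M_n(\beta)$ of $\mu_n^\beta$ is nondecreasing in $\beta$, with $M_0=1$. For $n\ge1$,
$$\frac{dM_n}{d\beta}=\frac1{\sin\beta}\int_0^\beta\sin\beta'\,Q\,M_{n-1}\,d\beta'\le M_{n-1}\frac{dM_1}{d\beta}.$$
By induction $M_n\le M_1^n/n!$, so the iteration converges to $W_l$, uniformly in $l$. To bound $M_1$, use $\sin\beta'\le\beta'$ and the monotonicity of $Q/\beta^2$ and $\beta/\sin\beta$:
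$$M_1(\beta_0)\le\frac{Q(\beta_0)}{\beta_0^2}\,\frac{\beta_0}{\sin\beta_0}\int_0^{\beta_0}\frac{\beta^3}{4}\,d\beta=\epsilon .$$

Combining this with (3.2) and (3.3), we find $G=\sum(-1)^nG_n$, where
$$G_n=c^2\Big(\frac{C'}{C}\Big)^{1/3}\int_0^Ld\sigma\;K(\sigma,\eta)\,h(\gamma)\,\mu_n^{c\gamma},\qquad\gamma=\gamma(\sigma).\tag{3.9}$$
The integrand is positive, so (1.5) follows. It is supported in $|\eta|\le c\sigma$, $\theta\le c\gamma(\sigma)$, and $\gamma(\sigma)$ decreases, which gives the stated support.

For $n\ge1$ the $\sigma$ integral removes the only δ-function, so $G_n$ is an integrable function. For $n=0$ insert
$$\mu_0^{c\gamma}=\frac{\delta(\theta-c\gamma)}{2\pi\sin\theta},\qquad\Big|\frac{d\sigma}{d\gamma}\Big|=\frac{CC'\sin\gamma}{\sinh\sigma}.$$
The result is (1.4). ∎

The bound (1.5) also controls smeared temperatures and velocities. Spatial derivatives can be moved onto a smooth test function $\varphi$. For the time derivative, (1.1) gives
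$$\int\varphi\,\partial_tG\,dV=c^2T\Big[\frac{\varphi(x')}{T'}+\int_{t'}^t\frac{dt''}{T(t'')}\int G\,\Delta\varphi\,dV\Big].$$

There are three simple checks.

- Near the source, (1.3) becomes the static propagator $\tau\,\delta(\tau-\tau'-d/c)/4\pi d$, where $d$ is the proper distance.
- As $q\to0$, (1.4) becomes (1.3) divided by $4q^2\tau'$, as the different normalizations of (1.1) require.
- For $l=0$ one has $\nu=-1/3$. Direct expansion of $P_{-1/3}/h$ gives $W_0=1-\beta^4/120+\dots$, in agreement with $M_1=\beta^4/120+\dots$ from (3.6).

## IV. THE EDGE AND THE MATTER BEHIND IT

The edge of a point deposit is the surface $|\eta|=c\sigma$. For Gubser flow this reads
$$\frac{\sin^2(\theta/2c)}{\sin^2(\gamma_0/2)}+\frac{\sinh^2(\eta/2c)}{\sinh^2(L/2)}=1.\tag{4.1}$$
On the rim, substitute $\cos\theta=\cos\vartheta\cos\vartheta'+\sin\vartheta\sin\vartheta'\cos\phi$. This gives the curve in azimuth and rapidity with the drag of the radial flow fully included.

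For Bjorken flow, which is the setting of the ellipse in [3], the edge is
$$\frac{b^2}{H_s^2}+\frac{\sinh^2(\eta/2c)}{\sinh^2(L/2)}=1,\qquad H_s=c(\tau-\tau').\tag{4.2}$$
The semi-axes $H_s$ and $Z_s=c\tau L$ found in [3] are thus exact. Because $\sinh x/x$ increases, the true edge lies strictly outside the ellipse everywhere off the axes.

The interior differs from the estimate of [3] in sign. Ref. [5] saw a central depletion numerically. For Bjorken flow we can prove that the cooling extends over the whole interior.

**Theorem 3.** Deposit energy $E>0$ at a point of Bjorken flow, and let $0<L\le13$. Then $\delta T<0$ everywhere strictly inside the edge. Of the added entropy $E/T'$, the interior holds the negative fraction
$$\mathcal F=e^{-\alpha L}\Big[e^{\alpha L}-1-\alpha L-\frac{\alpha^2}{2}\int_0^L\frac{\sigma\,(e^L-\cosh\sigma)}{\sinh\sigma}\,d\sigma\Big].\tag{4.3}$$

*Proof.* Inside the edge,
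$$G=\frac{e^{\alpha L}F}{2\pi\tau},\qquad F=\frac{\alpha\sigma I_1(\alpha w)}{2c\,w\sinh\sigma}>0 .$$
At fixed position $\tau\partial_\tau\cosh\sigma=e^L-\cosh\sigma$, which is positive because $\sigma\le L$. Therefore
$$\tau\partial_\tau G=\frac{e^{\alpha L}}{2\pi\tau}\Big[(\alpha-1)F+\frac{e^L-\cosh\sigma}{\sinh\sigma}F_\sigma\Big].\tag{4.4}$$
The recurrence $I_{j-1}/I_j=2j/x+I_{j+1}/I_j$ gives
$$\frac{I_2(x)}{I_1(x)}\le\frac x4,\qquad \coth\sigma-\frac1\sigma=\frac{I_{3/2}(\sigma)}{I_{1/2}(\sigma)}\ge\frac{\sigma}{3+\sigma}.$$
Since $\alpha<1/2$ and $\sigma\le13$,
$$\frac{F_\sigma}{F}=\frac{\alpha\sigma}{w}\frac{I_2(\alpha w)}{I_1(\alpha w)}-\Big(\coth\sigma-\frac1\sigma\Big)\le\frac{\alpha^2\sigma}4-\frac{\sigma}{3+\sigma}<0 .$$
Both terms of (4.4) are negative, so $\delta T<0$.

The entropy inside is $(E/c^2T)\int\partial_\tau G\,dV$, with $dV=2\pi c^2\tau\tau'\sinh\sigma\,d\sigma\,d\eta$. Eq. (3.3) at $\kappa=0$ gives $\int F\,d\eta=(\cosh\alpha\sigma-1)/\sinh\sigma$. At $|\eta|=c\sigma$ we have $F=\alpha^2\sigma/(4c\sinh\sigma)$. Hence
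$$\int F_\sigma\,d\eta=\partial_\sigma\frac{\cosh\alpha\sigma-1}{\sinh\sigma}-\frac{\alpha^2\sigma}{2\sinh\sigma}.$$
One integration by parts in $\sigma$, with $T'/T=e^{(1-2\alpha)L}$, gives (4.3). ∎

For $c^2=1/3$, $\mathcal F\approx-1.4\%$ at $L=1$ and $-12\%$ at $L=2$. The edge therefore carries more than all of the added entropy. Momentum deposited at the same point adds a temperature field that is odd about the source, so it cancels in any symmetric average over the interior.

## V. EXPERIMENTAL SIGNATURES

Consider a jet in Bjorken flow that starts at the center, $X(\tau')=(\tau',0)$, and deposits during $0<\tau_1\le\tau'\le\tau_2$. Put
$$B=x-c^2\tau\cosh(\eta/c),\qquad D=B^2-(1-c^2)(r^2-c^2\tau^2).$$
By (1.3), the δ-function part of $G$ along the path is
$$\frac{c\,\tau^\alpha\tau'^{\,1-\alpha}}{2\pi}\;\delta\big(2B\tau'-(1-c^2)\tau'^2-r^2+c^2\tau^2\big).\tag{5.1}$$
A point is inside the sound cone of $X(\tau')$ when the argument of this δ-function is positive.

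On a rim of radius $R$ with $c\tau<R<\tau$, this condition reads
$$R\cos\phi-c^2\tau\cosh\frac\eta c>\frac{1-c^2}{2}\Big(\tau'+\frac{\tau_*^2}{\tau'}\Big),\qquad \tau_*=\sqrt{\frac{R^2-c^2\tau^2}{1-c^2}} .\tag{5.2}$$
These regions are nested, so the whole edge is emitted at one instant. That instant is $\tau_*$ if the jet is depositing then, and otherwise the nearer end of the deposition interval. In every case the half-widths $\phi_e$ and $\eta_e$ of the edge obey
$$R\sin^2(\phi_e/2)=c^2\tau\sinh^2(\eta_e/2c).\tag{5.3}$$
This relation does not involve the energy loss or the stopping time.

To find the strength of the edge, suppose that $\tau_1<\tau_*<\tau_2$ and that $\dot E$ is smooth near $\tau_*$. The argument in (5.1) vanishes at $\tau_\pm=(B\pm\sqrt D)/(1-c^2)$. Near the edge, (2.3) then gives
$$\Phi=\frac{c\,\tau^\alpha\,\Theta(D)}{2\pi\mathcal S\sqrt D}\sum_\pm\dot E(\tau_\pm)\,\tau_\pm^{1-\alpha}+\dots\tag{5.4}$$
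The omitted terms come from the interior part of $G$ and from the second term of (2.3). Away from the jet's track they are superpositions, with finite total weight, of smooth functions that jump across sound cones. After smearing over a width $d$, they contribute $O(1/d)$ to $\delta T$.

On the edge,
$$\partial_\tau D=c|\nabla D|=2c^2(1-c^2)\big[\tau-\tau_*\cosh(\eta/c)\big].$$
Let $\ell=D/|\nabla D|$ be the depth behind the front. The leading singularity is $\delta T=c\,\partial_\ell\Phi$, with $\Phi\propto\Theta(\ell)\,\ell^{-1/2}$. We smear it with a normalized Gaussian of proper width $d$, using $\int_0^\infty \ell^{1/2}e^{-\ell^2/2}d\ell=2^{-1/4}\Gamma(3/4)$. At $\ell=0$,
$$\frac{\delta T}{T}=\frac{\Gamma(3/4)\,c^{3/2}}{2^{5/4}\pi^{3/2}\sqrt{1-c^2}}\;\frac{\dot E(\tau_*)\,(\tau_*/\tau)^{1-\alpha}}{Ts\;d^{3/2}\sqrt{\tau-\tau_*\cosh(\eta/c)}}+O(d^{-1}).\tag{5.5}$$
The prefactor is 0.050 for $c^2=1/3$. The edge is strongest at its tips in rapidity.

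By (2.2), the leading velocity is $\delta T/(cT)$ along the outward normal $\hat n$. The Boltzmann weight of a hadron with local four-momentum $(E_*,\vec p_*)$ therefore changes by the relative amount $(E_*+\vec p_*\cdot\hat n/c)\,\delta T/T^2$.

As an illustration, take $c^2=1/3$, $\tau=14$ fm, $R=9$ fm, $Ts=0.4$ GeV/fm³ and $d=1$ fm. Then $\tau_*=4.8$ fm, $\phi_e=0.50$ and $\eta_e=0.39$. At $\eta=0$ the leading term of (5.5) is 2% for each GeV/fm of energy loss. For the largest deposits this is well above the uniform 2.7% of [3], and the linear approximation becomes marginal.

These results hold for ideal linear hydrodynamics. Viscosity, which is included in the numerical studies [5,8,9], widens the edge. Thermal motion blurs it further, by about 0.2 rad [5]. We have not computed hadron spectra, and we do not claim to settle whether the edge is visible in a single event.

In summary, Eqs. (1.3), (1.4), (3.9) and (2.3) give the three-dimensional response to a jet in Bjorken and Gubser flow, on the edge and behind it, without a mode sum. They replace the ellipse by exact curves and the uniformly heated patch by an exact field.
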